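\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\Cc{\mathcal{C}}
\def\Gc{\mathcal{G}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\V{\mathcal{V}}
\def\Y{\mathcal{Y}}
\def\eps{\varepsilon}
\def\one{{\bf 1}}

\begin{document}

\title{Mean Field Limit of Coulomb Particles on Arbitrary Time Intervals under a Perturbation of Vanishing Total Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-30pt}

\begin{abstract}
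We study $N$ point particles in $\R^3$ with exact Coulomb or Newton forces and independent initial data. The Vlasov--Poisson equation is derived on an arbitrary finite time interval, provided that roughly $N^{1/4}$ random displacements of size $N^{-1/3}$ are allowed along the way. The sum of the sizes of all displacements, not divided by $N$, tends to zero.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with classical point particles in $\R^3$ which interact through inverse square forces in the mean field scaling: for $N\geq 2$,
\begin{equation}\label{Newton}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j\neq i}K(x_i-x_j),\qquad 1\leq i\leq N,
\end{equation}
where $K(x)=\pm x/|x|^3$, with the plus sign for charges and the minus sign for gravitating masses. If the initial states are independent with density $f_0$, the empirical measure should follow the Vlasov--Poisson equation
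\begin{equation}\label{VP}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=K\ast\rho,\qquad \rho=\int f\,\d v.
\end{equation}
This equation has global smooth solutions \cite{LP91,Pf92}, so convergence is expected on every finite time interval. He and Lin \cite{HL1,HL2} recently proved it, for both signs and $f_0\in C_c^\infty$, on an explicit short interval $[0,T_0(f_0)]$; by scaling, a longer interval is allowed when the data are dilute enough. The problem on general time intervals is open. We show that the restriction on time disappears if \eqref{Newton} is solved up to an error which vanishes in a very strong sense. The forces are left untouched, all but about $N^{1/4}$ particles obey \eqref{Newton} at all times, and the others receive displacements whose sizes, summed over all particles and all times, amount to about $N^{-1/12}$. We do not prove the long time limit for the unperturbed system.

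Let us place this among earlier results. The mean field limit for Lipschitz forces goes back to \cite{BH77,Dob79}. Forces of size $|x|^{-\alpha}$ with $\alpha<1$ were treated by Hauray and Jabin \cite{HJ15}, bounded forces by Jabin and Wang \cite{JW16}, and locally square integrable forces by Bresch, Duerinckx and Jabin \cite{BDJ24}. Duerinckx and Jabin then reached the planar Coulomb force \cite{DJ1} and, in dimension three, the range $\alpha<9-\sqrt{51}$ \cite{DJ2}; see also \cite{NN26}. For the three-dimensional Coulomb force, monokinetic data are covered by the appendix of \cite{Ser20}. For other large data away from equilibrium and on long time intervals, the results known to us modify the motion of essentially every particle. One option is to cut off the force, at distance $N^{-1/3+\eps}$ in \cite{LP17} and $N^{-5/12+\eps}$ in \cite{FP25}. Another is to add independent Brownian forces, which leads to the Vlasov--Poisson--Fokker--Planck equation; see \cite{FW26,JWu26,Unif26} for recent work on that model.

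Our proof follows the relative entropy with respect to $f_t^{\otimes N}$, as in \cite{JW16}. An entropy bound limits the number of pairs which are about to collide at a given time. It does not limit the number of collisions over a time interval, because a collision is very brief and the same amount of entropy could account for a new one immediately afterwards. We therefore displace particles at random, at a small rate, during close encounters. An excess of such encounters then dissipates entropy. The use of a weak noise to produce dissipation in a Hamiltonian system is an idea of Olla, Varadhan and Yau \cite{OVY93}. To keep the number of displacements low, we average the pair interaction along the characteristics of \eqref{VP} over a time $N^{-1/4}$. It was observed in \cite{DJ1,DJ2} that such averaging improves the integrability of the kernel, and in \cite{DJ2} that the three-dimensional Coulomb force is exactly at the threshold of square integrability.

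\subsection{The precise model}\label{sec-model}

We write $z=(x,v)\in\R^6$ and $Z=(z_1,\ldots,z_N)$. Fix $\eps\in(0,\frac1{36})$, and set $L=\lceil\log N\rceil$ and
$$r=N^{-3/4},\qquad \delta=N^{-1/3},\qquad \tau=N^{-1/4},\qquad \ell=N^{-1/4+\eps}.$$
Let $\chi:\R^3\to[0,1]$ be smooth and radial, equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$. The following functions measure the short range force and its gradient:
$$n(x)=\frac{\one_{\{|x|\leq2\ell\}}}{|x|^2},\qquad m(x)=\frac{\chi(x/2\ell)}{|x|^2+r^2},\qquad m_1(x)=\frac{\one_{\{|x|\leq4\ell\}}}{(|x|+r)^3}.$$
A function of $x$ is also regarded as a kernel in $(z,z')$, evaluated at $x-x'$. For any kernel $\Gamma$ we write
$$\Gamma[i]=\frac1N\sum_{j\neq i}\Gamma(z_i,z_j).$$

Let $\Phi^t_s=(X^t_s,V^t_s)$ be the characteristic flow of \eqref{VP} from time $t$ to time $t+s$, and put $\Delta_s=X^t_s(z)-X^t_s(z')$. We define three symmetric kernels, depending on $t$, by
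\begin{equation}\label{kernels}
\begin{gathered}
k=\frac1\tau\int_0^\tau m(\Delta_s)\,\d s,\qquad w=\int_0^\tau\big(m(\Delta_s)+s\,m_1(\Delta_s)\big)\,\d s,\\
U=n\one_{\{|x-x'|\leq2r\}}+L\ell\,w+N^{-1}n\,w .
\end{gathered}
\end{equation}

A \emph{displacement} of particle $i$ replaces $z_i$ by $z_i+\xi$, where $\xi$ is uniformly distributed in the ball of radius $\delta$ in $\R^6$ and independent of everything else. Our process $Z(t)$ solves \eqref{Newton}, except that particle $i$ is displaced at rate $q_i$, and the two particles of an ordered pair $(j,l)$, $j\ne l$, are displaced simultaneously at rate $q_{jl}$, where
\begin{equation}\label{rates}
q_i=(k[i]-2)_++U[i],\qquad q_{jl}=\frac1{N^2}\sum_{i\neq j,l}w(z_i,z_j)\,n(x_i-x_l).
\end{equation}
The total rate is $Q=\sum_iq_i+\sum_{j\neq l}q_{jl}$. The process is sent to a cemetery state if the solution of \eqref{Newton} ceases to exist or if displacements accumulate. We compare it with the independent characteristics $\bar z_i(t)=\Phi^0_t(z_i(0))$.

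\subsection{Hypotheses and main result}

\begin{hypothesis}\label{hyp}
The function $f$ is a strictly positive $C^2$ solution of \eqref{VP} on $[0,T_*]\times\R^6$, with unit mass, and
\begin{itemize}
\item[1.] $\nabla_z\log f$ and $\nabla_z^2\log f$ are bounded;
\item[2.] the function $\bar f(v)=\sup_{t,x}f_t(x,v)$ belongs to $L^1\cap L^\infty(\R^3)$.
\end{itemize}
\end{hypothesis}

\begin{example}
Suppose that $f_0\leq Ce^{-c|z|}$ and that all derivatives of $\log f_0$ of positive order are bounded. For either sign of $K$, the global regularity theory \cite{LP91} gives a smooth solution whose field has bounded derivatives on bounded time intervals. Since $\log f$ is constant along characteristics, Hypothesis \ref{hyp} holds for every $T_*$. No smallness or symmetry is involved.
\end{example}

\begin{theorem}\label{thm-main}
Let $K(x)=\pm x/|x|^3$, assume Hypothesis \ref{hyp}, and let $z_1(0),\ldots,z_N(0)$ be independent with density $f_0$. For any $T<T_*$ there is a constant $C$ such that, for $N$ large, the following hold with probability at least $1-CN^{-\eps}\log N$.
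\begin{itemize}
\item[(i)] The process is defined and free of collisions on $[0,T]$, and at most $N^{1/4+3\eps}$ displacements occur. In particular,
$$\sum_{i=1}^N\sum_{t\leq T}|z_i(t)-z_i(t-)|\leq N^{-1/12+3\eps}.$$
\item[(ii)] The particles follow the characteristics of \eqref{VP}:
$$\frac1N\sum_{i=1}^N\sup_{t\leq T}|z_i(t)-\bar z_i(t)|\leq N^{-1/4+2\eps}.$$
\end{itemize}
Moreover, for all $t\leq T$ and $1\leq j\leq N$,
\begin{equation}\label{TV}
d_{\rm TV}\big({\rm Law}(z_1(t),\ldots,z_j(t)),f_t^{\otimes j}\big)\leq CN^{-\eps}\log N+C\big(jN^{-3/4+2\eps}\log N\big)^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
\item By (ii) and the law of large numbers, the empirical measure converges in probability to $f_t$ in the bounded Lipschitz distance, uniformly on $[0,T]$.
\item Fubini's theorem gives a statement which does not mention the rates \eqref{rates}: for all initial data outside a set of probability $CN^{-\eps}\log N$, there is a piecewise exact solution of \eqref{Newton} which starts from these data and satisfies (i) and (ii).
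\item The sum in (i) is not divided by $N$. On the same scale, a Brownian force with diffusivity $\sigma$ has size $N\sqrt\sigma$. Even replacing the factor $1/N$ in \eqref{Newton} by $1/(N-1)$ changes the $N$ accelerations by a total of order one.
\end{itemize}
\end{remark}

The result has limitations. The displacements themselves are blind, but their rates use the characteristics of $f$. The positivity in Hypothesis \ref{hyp} excludes the compactly supported data of \cite{HL1,HL2}. Above all, we cannot remove the displacements. Theorem \ref{thm-main} reduces the unperturbed problem to a question of stability: the particles of \eqref{Newton} can fail to follow their characteristics only if a perturbation of total size $N^{-1/12+3\eps}$ grows to a total size of order $N$ within time $T$.

The paper is organized as follows. Section \ref{sec-prep} collects inequalities for sums over pairs, describes the averaged kernels, and introduces an auxiliary killed process. Section \ref{sec-prod} contains the key estimates on its entropy production. Theorem \ref{thm-main} is proved in Section \ref{sec-proof}. The appendices give the bounds on the kernels and a large deviation estimate for independent particles.

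\section{Preparations}\label{sec-prep}

\subsection{Notation and splitting of the force}

Constants $C,c>0$ may depend on $f,T,\eps,\chi$, and $N$ is taken large in terms of these. We usually omit the time variable. Set
$$M=N\tau\ell^2L=N^{1/4+2\eps}L,\qquad \kappa=N\ell^3=N^{1/4+3\eps},\qquad g=\nabla_v\log f,\qquad \pi=f^{\otimes N}.$$
By Hypothesis \ref{hyp}, $\rho$ and $\nabla\rho$ are bounded in $L^1\cap L^\infty$. Hence $E$ and $\nabla E$ are bounded and continuous. We also have
\begin{equation}\label{score}
\int gf\,\d v=0,\qquad f(z+\xi)\leq\sqrt2\,f(z)\quad\mbox{for }|\xi|\leq\delta .
\end{equation}
For a symmetric kernel $\Gamma\geq0$, define
$$\|\Gamma\|_*=\sup_{z'}\int\Gamma(z,z')f(z)\,\d z,\qquad \Gamma^\delta(z,z')=\E_\xi\Gamma(z+\xi,z')+\E_\xi\Gamma(z,z'+\xi).$$
Then $\|\Gamma^\delta\|_*\leq3\|\Gamma\|_*$ by \eqref{score}.

To justify the computations, we fix $\eta\in(0,r)$ and replace $K$ in \eqref{Newton} by $K_\eta(x)=K(x)(1-\chi(2x/\eta))$. We also replace $n$ everywhere by $\min(n,4\eta^{-2})$, keeping the name $n$. The function $f$ is unchanged. No constant will depend on $\eta$, and this truncation is removed in Section \ref{sec-final}. We split $K_\eta=K^0+K^1+K^2$, where
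$$K^0=K_\eta\,\chi(x/r),\qquad K^1=K\,\big(\chi(x/\ell)-\chi(x/r)\big),\qquad K^2=K\,\big(1-\chi(x/\ell)\big).$$
These kernels satisfy
\begin{equation}\label{Kbounds}
|K^0|\leq n\one_{\{|x|\leq2r\}},\quad |K^0+K^1|\leq n,\quad |K^1|\leq2m,\quad |\nabla K^1|+|\nabla m|\leq Cm_1 .
\end{equation}
Let $E^1=K^1\ast\rho$ and $E^2=K^2\ast\rho$. Since the kernels are odd and $\rho$ is Lipschitz,
\begin{equation}\label{odd}
|E^1|+|E-E^2|\leq C\ell^2 .
\end{equation}
Finally, $e_i=K_\eta[i]-E(x_i)$ is the error in the force on particle $i$, and $D$ is the derivative along the Newtonian flow, including $\partial_t$.

\subsection{Sums over pairs under an entropy bound}

Let $F\geq0$ be a function on $\R^{6N}$ with mass $p\in(0,1]$. We write
$$\<G\>=\int GF\,\d Z,\qquad H=\int F\log\frac F{p\,\pi}\,\d Z .$$
Apply the chain rule for relative entropy to $F/p$, and then the Gibbs variational inequality to each conditional law. As $e^y\leq1+y+y^2$ on $[-1,1]$, we obtain numbers $h_i\geq0$ with $\sum_ih_i=H$ such that
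\begin{equation}\label{chain}
\<Y\>\leq h_i+\Big\<\int(Y+Y^2)f(z_i)\,\d z_i\Big\>\qquad\mbox{if } Y=Y(z_1,\ldots,z_i),\ |Y|\leq1 .
\end{equation}
The same holds with the order of the variables reversed.

\begin{lemma}\label{lem-pos}
For every bounded symmetric kernel $\Gamma\geq0$,
$$\Big\<\sum_i\Gamma[i]\Big\>\leq2H+4N\|\Gamma\|_*+2\Big\<\sum_i(\Gamma[i]-1)_+\Big\>.$$
\end{lemma}

\begin{proof}
Put $S_i=\frac1N\sum_{j<i}\Gamma(z_i,z_j)$. Then $\sum_i\Gamma[i]=2\sum_iS_i$ and $S_i\leq\min(S_i,1)+(\Gamma[i]-1)_+$. Apply \eqref{chain} to $\min(S_i,1)$.
\end{proof}

The next lemma takes the place of the exponential estimate of \cite{JW16}, which requires a bound on the supremum of the kernel. We reveal the particles one at a time, as in the martingale argument of \cite{LLN20}. Let $\theta(s)=\max(-1,\min(s,1))$, and let $\beta(s)=s^2$ for $|s|\leq1$ and $\beta(s)=2|s|-1$ otherwise. Then $\beta'=2\theta$, $\theta^2\leq\beta$, and
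\begin{equation}\label{huber}
\begin{gathered}
\theta(s)+\theta(s)^2\leq s+\beta(s),\\
\beta(s+s')\leq\beta(s)+2\theta(s)s'+s'^2\leq2\beta(s)+2s'^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-pair}
Let $\phi$ and $\Gamma$ be bounded symmetric kernels with $|\phi|\leq\Gamma$ and $\|\Gamma\|_*\leq1$. Define
$$\bar\phi(z)=\int\phi(z,z')f(z')\,\d z',\qquad P_i(z)=\frac1N\sum_{j\leq i}\big(\phi(z,z_j)-\bar\phi(z)\big).$$
There is a universal constant $C_0$ with the following properties.
\begin{itemize}
\item[(a)] For all $i\leq N$, one has $N\big\<\int\beta(P_i)f\,\d z\big\>\leq C_0\big(H+\|\Gamma^2\|_*\big)$.
\item[(b)] If $\int\bar\phi f\,\d z=0$, then
$$\Big\<\frac1N\sum_{j<i}\phi(z_i,z_j)\Big\>\leq C_0\big(H+\|\Gamma^2\|_*+N\|\bar\phi\|_\infty^2\big)+\Big\<\sum_i(\Gamma[i]-1)_+\Big\>.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $G_i=N\int\beta(P_i)f$, so that $G_0=0$. Since $\int\bar\phi^2f\leq\|\Gamma^2\|_*$, \eqref{huber} gives
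$$G_i\leq G_{i-1}+u_i(z_i)+\frac4N\|\Gamma^2\|_*,$$
where
$$u_i(z')=2\int\theta(P_{i-1}(z))\big(\phi(z,z')-\bar\phi(z)\big)f(z)\,\d z .$$
We have $|u_i|\leq4$ and $\int u_if=0$. By the Schur test,
$$\int u_i^2f\leq4\int\theta(P_{i-1})^2f\leq\frac4NG_{i-1}.$$
Applying \eqref{chain} to $u_i(z_i)/4$, we obtain
$$\<G_i\>\leq\Big(1+\frac1N\Big)\<G_{i-1}\>+4h_i+\frac4N\|\Gamma^2\|_* ,$$
and (a) follows by iteration.

(b) Put $S_i(z)=\frac1N\sum_{j<i}\phi(z,z_j)=P_{i-1}(z)+\frac{i-1}N\bar\phi(z)$. Then
$$S_i(z_i)\leq\theta(S_i(z_i))+(\Gamma[i]-1)_+ .$$
By \eqref{chain} and \eqref{huber},
$$\big\<\theta(S_i(z_i))\big\>\leq h_i+\Big\<\int S_if\Big\>+2\Big\<\int\beta(P_{i-1})f\Big\>+2\|\bar\phi\|_\infty^2 .$$
We sum over $i$ and use (a). By symmetry of $\phi$, the remaining term is $\sum_i\int S_if=\sum_j(1-j/N)\bar\phi(z_j)$. Its integral against $F$ is at most $H+N\|\bar\phi\|_\infty^2$, by \eqref{chain} again.
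\end{proof}

\subsection{Averaging along characteristics}

For a time dependent kernel $V$, define
$$\A V=\frac1\tau\int_0^\tau V_{t+s}(\Phi^t_sz,\Phi^t_sz')\,\d s,\qquad \Cc V=\int_0^\tau\Big(1-\frac s\tau\Big)V_{t+s}(\Phi^t_sz,\Phi^t_sz')\,\d s .$$
When $z$ and $z'$ move along characteristics, the derivative of $\Cc V$ is $\A V-V$. Hence, if $V$ is $C^1$,
\begin{equation}\label{DC}
D\big(\Cc V(z_i,z_j)\big)=(\A V-V)(z_i,z_j)+\big(e_i\cdot\nabla_{v_i}+e_j\cdot\nabla_{v_j}\big)\Cc V(z_i,z_j).
\end{equation}
We shall use this for $V=m$ and for the symmetric kernel
$$V^1(z,z')=K^1(x-x')\cdot\big(g(z)-g(z')\big).$$
Note that $\A m=k$, and put $b=\Cc m$. With $C_1=4\|g\|_\infty$ we have
\begin{equation}\label{major}
0\leq b\leq\tau k,\qquad |\A V^1|\leq C_1k,\qquad |\Cc V^1|\leq C_1b .
\end{equation}
By \eqref{score}, the marginal $\int V^1(z,z')f(z')\,\d z'$ equals $E^1(x)\cdot g(z)$, which has mean zero under $f$. Since $\Phi^t_s$ transports $f_t$ to $f_{t+s}$, the marginals of $\A V^1$ and $\Cc V^1$ also have mean zero, and \eqref{odd} gives
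\begin{equation}\label{marg}
\big\|\overline{\A V^1}\big\|_\infty\leq C\ell^2,\qquad \big\|\overline{\Cc V^1}\big\|_\infty\leq C\tau\ell^2 .
\end{equation}
The following bounds are proved in Appendix \ref{app-kernels}.

\begin{lemma}\label{lem-kernels}
Let $\Psi=(k+n+U+N^{1/6}w)^\delta$. Uniformly in $t\leq T$:
\begin{itemize}
\item[(a)] $|\nabla_v\Cc V^1|+|\nabla_vb|\leq Cw$;
\item[(b)] $\|k\|_*+\|\Psi\|_*\leq C\ell$, $\ \|k^2\|_*\leq CL/\tau$, and $\|U\|_*\leq CM/N$;
\item[(c)] $\Psi\leq CL^2N^{2/3}$ and $n^\delta\leq C(|x-x'|+\delta)^{-2}\one_{\{|x-x'|\leq3\ell\}}$.
\end{itemize}
\end{lemma}

\subsection{Regular configurations and the killed process}\label{sec-killed}

Partition $\R^3$ into cubes of side $\delta$. A configuration $Z$ is \emph{regular} at time $t$ if it has the following three properties.
\begin{itemize}
\item[(R1)] There is a set $\mathcal E$ of at most $\kappa$ labels such that every cube contains at most $L$ of the points $x_l$, $l\notin\mathcal E$.
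\item[(R2)] For all $i$, one has $\Psi[i]\leq1$.
\item[(R3)] For all $i$, one has $|K^2[i]-E^2(x_i)|\leq\ell$ and $|K^2|[i]\leq(|K|\ast\rho)(x_i)+\ell$.
\end{itemize}
Let $\K=\K_t$ be the set of irregular configurations. The next lemma is proved in Appendix \ref{app-LD}.

\begin{lemma}\label{lem-LD}
There is $c_0>0$ such that $\int_\K\pi\,\d Z\leq e^{-c_0\kappa}$ for all $t\leq T$.
\end{lemma}

As a device in the proof, we kill the process at rate
$$R=N^6\Big(1+\sum_in[i]\Big)\one_\K ,$$
and we call $\zeta$ the killing time. From now on, $F=F_t$ is the density of $Z(t)$ on the event $\{\zeta>t\}$. The symbols $\<\cdot\>$ and $H=H_t$ refer to this density, and $\psi=F/\pi$. The power $N^6$ is generous: since $k\leq N^{3/2}$, $b\leq N^{5/4}$ and $w\leq2N^{7/4}$, it is large enough for the error terms below to be at most $CR$ on $\K$. For example, \eqref{Kbounds}, \eqref{odd} and (R3) give
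\begin{equation}\label{force}
|e_i|\leq n[i]+2\ell\quad\mbox{outside }\K .
\end{equation}
Moreover, $\sum_in[i]w[i]=\sum_i(N^{-1}nw)[i]+\sum_{j\neq l}q_{jl}$. Therefore, for every configuration,
\begin{equation}\label{three}
\sum_i|e_i|\,w[i]\leq C(Q+R).
\end{equation}

\section{Estimates on the entropy production}\label{sec-prod}

By \eqref{VP}, we have $D\log\pi=\V$, where $\V=\sum_ie_i\cdot g(z_i)$. The part of $\V$ which involves $K^1$ is too singular to be estimated at a fixed time with the accuracy we need. We therefore add to the entropy a corrector
\begin{equation}\label{corrector}
\Y=-\Gc+C_1\B,\qquad \Gc=\frac1N\sum_{j<i}\Cc V^1(z_i,z_j),\qquad \B=\sum_i(b[i]-\vartheta)_+ ,
\end{equation}
where $\vartheta=1/(8C_0C_1)$. The term $\Gc$ replaces $V^1$ by its time average, while $\B$ compensates for large contributions to $\Gc$.

Let $I$ range over single labels and ordered pairs, and let $Z+\xi_I$ be the configuration after displacement of the particles in $I$. The generator of the displacements is
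$$\J G(Z)=\sum_Iq_I(Z)\,\E_\xi\big[G(Z+\xi_I)-G(Z)\big].$$
For fixed $N$ and $\eta$, the flow is smooth and preserves volume, and $\V$, $Q$, $R$ are bounded. By \eqref{score}, the function $\psi$ is then bounded above and away from zero on $[0,T]$, and it is Lipschitz along the flow. The functions $\Y$ and $D\Y$ are bounded too. Hence, for almost every $t$,
\begin{equation}\label{balance}
\frac{\d}{\d t}\<\log\psi+\Y\>=\<-\V+D\Y\>+\big\<\J(\log\psi+\Y)\big\>-\big\<R(\log\psi+1+\Y)\big\>.
\end{equation}
We first show that the corrector does not weaken the entropy, and then estimate the three terms on the right.

\begin{lemma}\label{lem-corr}
One has $\<-\Y\>\leq H/8+1$, $\ \int e^{-8\Y}\pi\,\d Z\leq e^8$, and $\int\Y\pi\,\d Z\leq CM$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-pair}(b) with $\phi=\Cc V^1/(C_1\vartheta)$ and $\Gamma=b/\vartheta$. By \eqref{major}, \eqref{marg} and Lemma \ref{lem-kernels}(b),
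$$\<\Gc\>\leq\frac H8+C\big(\tau L+N\tau^2\ell^4\big)+C_1\<\B\>.$$
The middle term tends to zero, which gives the first claim. This argument applies to any density $F$. Taking $F$ to be the probability density proportional to $e^{-8\Y}\pi$ gives the second claim. Finally, $\int\Gc\pi=0$, and $(s-\vartheta)_+\leq s^2/\vartheta$ yields
$$\int\B\pi\leq C\big(N\|b\|_*^2+\|b^2\|_*\big)\leq CN\tau^2\ell^2\leq CM.\qedhere$$
\end{proof}

\begin{lemma}[Newtonian flow]\label{lem-flow}
One has $\<-\V+D\Y\>\leq C\big(H+M+\<Q\>+\<R\>\big)$.
\end{lemma}

\begin{proof}
Define
$$V^2(z,z')=\big(K^2(x-x')-E^2(x)\big)\cdot g(z)+\big(K^2(x'-x)-E^2(x')\big)\cdot g(z')$$
and $\varphi=\big(\frac{N-1}NE^2-E\big)\cdot g$. Then
$$\V=\sum_iK^0[i]\cdot g(z_i)+\frac1N\sum_{j<i}(V^1+V^2)(z_i,z_j)+\sum_i\varphi(z_i).$$
By \eqref{DC}, it follows that
\begin{equation}\label{normal}
\begin{aligned}
-\V-D\Gc={}&-\sum_iK^0[i]\cdot g(z_i)-\sum_ie_i\cdot\nabla_{v_i}\Gc-\sum_i\varphi(z_i)\\
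&-\frac1N\sum_{j<i}\A V^1(z_i,z_j)-\frac1N\sum_{j<i}V^2(z_i,z_j).
\end{aligned}
\end{equation}
The first term is at most $CQ$ by \eqref{Kbounds}. The second is at most $C(Q+R)$ by Lemma \ref{lem-kernels}(a) and \eqref{three}. The function $\varphi$ has mean zero and $|\varphi|\leq C\ell^2$, so by \eqref{chain} the third term contributes at most $H+CN\ell^4$.

For the fourth term, use Lemma \ref{lem-pair}(b) with $\phi=-\A V^1/(2C_1)$ and $\Gamma=k/2$. Since $\sum_i(k[i]-2)_+\leq Q$, its contribution is at most
$$C\big(H+L/\tau+N\ell^4+\<Q\>\big).$$

For the fifth term, note that $\overline{V^2}=0$ by \eqref{score}, and $|V^2|\leq C(1+|K^2|)$. Take
$$\Gamma=\frac{1+|K^2|}{2+\sup_t\||K|\ast\rho\|_\infty}.$$
Then $\|\Gamma\|_*\leq1$ and $\|\Gamma^2\|_*\leq C/\ell$. By (R3), we have $\Gamma[i]\leq1$ outside $\K$. Lemma \ref{lem-pair}(b) bounds this contribution by $C(H+1/\ell+\<R\>)$. The three quantities $L/\tau$, $N\ell^4$ and $1/\ell$ are all at most $M$.

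It remains to treat $\B$. By \eqref{DC} and Lemma \ref{lem-kernels}(a),
\begin{equation}\label{Db}
Db[i]\leq k[i]-m[i]+\frac CN\sum_{j\neq i}\big(|e_i|+|e_j|\big)w(z_i,z_j).
\end{equation}
If $b[i]>\vartheta$, then $k[i]\geq\vartheta/\tau\geq4$, and so $k[i]\leq2(k[i]-2)_+$. Summing \eqref{Db} over such $i$, and using the symmetry of $w$ and \eqref{three}, we obtain $D\B\leq C(Q+R)$.
\end{proof}

The next lemma is the key step. It shows that the displacements dissipate any prescribed multiple of their own rate.

\begin{lemma}[Displacements]\label{lem-jump}
There is a constant $C$ such that, for every $\lambda\geq0$,
$$\big\<\J(\log\psi+\Y)\big\>\leq(C-\lambda)\<Q\>+Ce^\lambda\big(H+M+\<R\>\big).$$
Moreover, $\J\big(\sum_ib[i]\big)\leq C(Q+R)$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The corrector.} View a displacement as a removal followed by an insertion. Removing particle $i$ changes $\Gc$ by at most $C_1b[i]$ and decreases $\B$ by at least $(b[i]-\vartheta)_+$. It therefore increases $\Y$ by at most $C_1\vartheta$, and it does not increase $\sum_jb[j]$.

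Inserting the particle at $z_i+\xi$ increases each of these two quantities by at most $C$ times the new value of $b[i]$. The mean of this new value is at most
$$\tau\big(k^\delta[i]+N^{-1}\|k^\delta\|_\infty\big),$$
where the last term accounts for a second particle displaced at the same time. Outside $\K$, this is at most $2\tau$ by (R2) and Lemma \ref{lem-kernels}(c). On $\K$ we use the crude bounds $|\Y|+\sum_ib[i]\leq CN^{9/4}$ and $Q\leq CN^3(1+\sum_in[i])$. Thus $\J\Y$ and $\J(\sum_ib[i])$ are both at most $C(Q+R)$.

\smallskip
\noindent\textbf{Step 2. The entropy.} We use $\log y\leq e^\lambda y-\lambda$ with $y=\psi(Z+\xi_I)/\psi(Z)$. Since $\pi(Z)\leq2\pi(Z+\xi_I)$ and the law of $\xi$ is symmetric, a change of variables gives
\begin{equation}\label{replace}
\begin{aligned}
\<\J\log\psi\>&\leq-\lambda\<Q\>+e^\lambda\sum_I\E_\xi\int q_I(Z)\,\psi(Z+\xi_I)\,\pi(Z)\,\d Z\\
&\leq-\lambda\<Q\>+2e^\lambda\<\widetilde Q\>,
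\end{aligned}
\end{equation}
where $\widetilde Q(Z)=\sum_I\E_\xi q_I(Z+\xi_I)$. It remains to show that
\begin{equation}\label{smoothed}
\<\widetilde Q\>\leq C\big(H+M+\<R\>\big).
\end{equation}

Let $S_i^-(z)=\frac1N\sum_{j<i}k(z,z_j)$ and $S_i^+(z)=\frac1N\sum_{j>i}k(z,z_j)$, and set
$$Y_i^\pm=\E_\xi\big(S_i^\pm(z_i+\xi)-1\big)_+ .$$
The two displacements in a pair are independent, so \eqref{rates} gives
\begin{equation}\label{Qtilde}
\widetilde Q\leq\sum_i(Y_i^-+Y_i^+)+\sum_iU^\delta[i]+\sum_in^\delta[i]\,w^\delta[i].
\end{equation}

\noindent\textbf{Step 3. The first sum in \eqref{Qtilde}.} Outside $\K$ we have $Y_i^-\leq k^\delta[i]\leq1$. Also, $Y_i^-$ depends only on $z_1,\ldots,z_i$. Applying \eqref{chain} to $\min(Y_i^-,1)$ and using \eqref{score}, we get
$$\Big\<\sum_iY_i^-\Big\>\leq C\<R\>+H+4\sum_i\Big\<\int(S_i^--1)_+f\Big\>.$$
Since $\|k\|_*\leq1/2$, we have $(S_i^--1)_+\leq(P_{i-1}-1/2)_+\leq\beta(P_{i-1})$, where $P_i$ is defined in Lemma \ref{lem-pair} with $\phi=\Gamma=k$. By part (a) of that lemma, the last sum is at most $C(H+L/\tau)$. Reversing the order of the labels gives the same bound for $Y_i^+$.

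\smallskip
\noindent\textbf{Step 4. The other two sums.} Lemma \ref{lem-pos}, Lemma \ref{lem-kernels}(b) and (R2) give
\begin{equation}\label{Usum}
\Big\<\sum_iU^\delta[i]\Big\>\leq C\big(H+M+\<R\>\big).
\end{equation}
Now let $Z$ be regular. Summing over cubes, with (R1), Lemma \ref{lem-kernels}(c) and $N\delta^3=1$, we find
$$n^\delta[i]\leq CL\ell+\frac1N\sum_{l\in\mathcal E,\ l\neq i}n^\delta(z_i,z_l).$$
We have $L\ell\,w\leq U$. By (R2), we also have $w^\delta[i]\leq N^{-1/6}$ and $n^\delta[l]\leq1$. Hence
$$\sum_in^\delta[i]\,w^\delta[i]\leq C\sum_iU^\delta[i]+N^{-1/6}\sum_{l\in\mathcal E}n^\delta[l]\leq C\sum_iU^\delta[i]+\kappa N^{-1/6},$$
and $\kappa N^{-1/6}\leq M$. On $\K$, the left side is at most $CR$. Together with \eqref{Usum} and Step 3, this proves \eqref{smoothed}.
\end{proof}

\begin{lemma}[Killing]\label{lem-kill}
With $c_1=c_0/16$, one has
$$-\big\<R(\log\psi+1+\Y)\big\>\leq1-c_1\kappa\<R\>.$$
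\end{lemma}

\begin{proof}
Use $y(a-1-\log y)\leq e^a$ with $y=\psi$ and $a=c_1\kappa-\Y$. The left side is then at most
$$-c_1\kappa\<R\>+e^{c_1\kappa}\int Re^{-\Y}\pi\,\d Z .$$
Since $|x|^{-2}\in L^{4/3}_{\rm loc}(\R^3)$, we have $\|R\|_{L^{4/3}(\pi)}\leq CN^7$. We apply H\"older's inequality with exponents $4/3$, $8$, $8$ to $R$, $e^{-\Y}$ and $\one_\K$. By Lemmas \ref{lem-LD} and \ref{lem-corr}, the last term is at most $CN^7e^{c_1\kappa-c_0\kappa/8}\leq1$.
\end{proof}

\section{Convergence of the particle system}\label{sec-proof}

We first combine the estimates above into bounds for the killed process, and then remove both the killing and the truncation.

\subsection{Bounds on the entropy and the forces}

\begin{proposition}\label{prop-entropy}
Uniformly in $\eta$,
\begin{equation}\label{main-bound}
\sup_{t\leq T}H_t+\int_0^T\big(\<Q\>+\kappa\<R\>\big)\,\d t\leq CM ,
\end{equation}
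and
\begin{equation}\label{force-bound}
\int_0^T\Big\<\frac1N\sum_i|e_i|\Big\>\,\d t\leq C\ell .
\end{equation}
\end{proposition}

\begin{proof}
Put $\mathcal F=\<\log\psi+\Y\>$. Since $\<\log\psi\>=H+p\log p\geq H-1$, Lemma \ref{lem-corr} gives
$$\mathcal F\geq\tfrac78H-2,\qquad \mathcal F(0)\leq CM .$$
Insert Lemmas \ref{lem-flow}, \ref{lem-jump} and \ref{lem-kill} into \eqref{balance}. Fix $\lambda$, independently of $N$, so that the total coefficient of $\<Q\>$ is at most $-1$. Since $\kappa\to\infty$, the total coefficient of $\<R\>$ is at most $-c_1\kappa/2$ for large $N$. Therefore
$$\frac{\d\mathcal F}{\d t}+\<Q\>+\frac{c_1\kappa}2\<R\>\leq C(H+M)\leq C(\mathcal F+M),$$
and Gr\"onwall's lemma proves \eqref{main-bound}.

For \eqref{force-bound}, consider the nonnegative function $\sum_ib[i]$, whose integral can only decrease under killing. By \eqref{Db}, \eqref{three} and the last assertion of Lemma \ref{lem-jump},
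$$\frac{\d}{\d t}\Big\<\sum_ib[i]\Big\>+\Big\<\sum_im[i]\Big\>\leq\Big\<\sum_ik[i]\Big\>+C\<Q+R\>.$$
Lemma \ref{lem-pos} with $\Gamma=k/2$ gives $\<\sum_ik[i]\>\leq C(H+N\ell+\<Q\>)$. At time zero, $\<\sum_ib[i]\>\leq CN\tau\ell$. We integrate in time and use \eqref{main-bound} and $M\leq N\ell$ to obtain
$$\int_0^T\Big\<\sum_im[i]\Big\>\,\d t\leq CN\ell .$$
Finally, $n\leq2m+U$, so \eqref{force} gives $\sum_i|e_i|\leq2\sum_im[i]+Q+2N\ell+CR$. This proves \eqref{force-bound}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}\label{sec-final}

\textbf{Step 1. The truncated system.} Let $J$ be the number of displacements up to time $T\wedge\zeta$, where a pair counts twice. By \eqref{main-bound},
$$\P(\zeta\leq T)=\int_0^T\<R\>\,\d t\leq\frac{CM}\kappa,\qquad \E J\leq2\int_0^T\<Q\>\,\d t\leq CM .$$
Since $M/\kappa=LN^{-\eps}$, we have $\zeta>T$ and $J\leq\kappa$ outside an event of probability $CLN^{-\eps}$. The total size of the displacements is then at most $\kappa\delta=N^{-1/12+3\eps}$.

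The field $E$ is Lipschitz. On $\{\zeta>T\}$, Gr\"onwall's lemma therefore gives
$$\sum_i\sup_{t\leq T}|z_i(t)-\bar z_i(t)|\leq C\int_0^T\sum_i|e_i|\,\d t+C\delta J .$$
By \eqref{force-bound}, the expectation of the right side on this event is at most $CN\ell$. Markov's inequality gives (ii) outside a further event of probability $CN^{-\eps}$.

Conditionally on $\zeta>t$, the law of $Z(t)$ is exchangeable and its entropy relative to $\pi$ is at most $CM$. By superadditivity of relative entropy with respect to a product measure, its $j$-particle marginal has relative entropy at most $CjM/N$. Pinsker's inequality and the bound on $\P(\zeta\leq T)$ give \eqref{TV}.

\smallskip
\noindent\textbf{Step 2. Removal of the truncation.} The truncated process and the process of Section \ref{sec-model} can be coupled so that they agree until the first time $\sigma_\eta$ at which two particles are within distance $\eta$. It suffices to show that, for fixed $N$,
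\begin{equation}\label{eta}
\lim_{\eta\to0}\P(\sigma_\eta\leq T<\zeta)=0 .
\end{equation}

Let $\Omega_B$ be the event that $\zeta>T$ and that $\max_i|v_i(0)|$, $J$ and $\int_0^TQ\,\d t$ are all at most $B$. By \eqref{main-bound}, the probability of $\{\zeta>T\}\setminus\Omega_B$ tends to zero as $B\to\infty$, uniformly in $\eta$. Each acceleration is at most $Q+r^{-2}$. Hence, on $\Omega_B$, all speeds are bounded by a number $v_*$ which does not depend on $\eta$.

Consider the event that two particles are within $2\eta$ at time zero, or that one of the first $B$ jumps of the process leaves a displaced particle within $2\eta$ of another. For fixed $N$ and $B$, it has probability $O(\eta^3)$. On the rest of $\Omega_B$, if $\sigma_\eta\leq T$, then some distance decreases from $2\eta$ to $\eta$ by continuous motion. This takes a time at least $\eta/(2v_*)$, during which $Q\geq1/(4N\eta^2)$. Thus
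$$\int_0^TQ\,\d t\geq\frac1{8Nv_*\eta},$$
which exceeds $B$ when $\eta$ is small. This contradiction proves \eqref{eta}.

Choose $\eta$ so that the probability in \eqref{eta} is at most $1/N$. Outside an event of probability $CLN^{-\eps}$, the two processes agree on $[0,T]$ and have no collisions. The conclusions of Step 1 then hold for the process of Section \ref{sec-model}. \qed

\appendix

\section{Estimates on the kernels}\label{app-kernels}

We prove Lemma \ref{lem-kernels}.

\smallskip
\noindent\textbf{Step 1. Characteristics on a short interval.} Since $\nabla E$ is bounded and $\tau\to0$, for $s\leq\tau$ we have
$$|\nabla_z\Phi^t_s|\leq2,\qquad |\nabla_vX^t_s|\leq2s,\qquad |\nabla_xX^t_s-{\rm Id}|\leq1/2 .$$
Part (a) follows from these bounds, from \eqref{Kbounds}, and from the boundedness of $g$ and $\nabla g$.

Fix $z'$ and $v$, and put $u=v-v'$. The map $x\mapsto X^t_s(x,v)$ is a bi-Lipschitz bijection. Let $y_s$ be the point that it sends to $X^t_s(z')$. Then $y_0=x'$, and
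\begin{equation}\label{geom}
\tfrac12|x-y_s|\leq|\Delta_s|\leq2|x-y_s|,\qquad |y_s-y_{s'}|\geq\tfrac18|s-s'|\,|u| .
\end{equation}
To see the last inequality, take $x=y_s$, so that $\Delta_s=0$. Because $|\ddot\Delta|\leq C|\Delta|$ and $\tau$ is small, the velocity $\dot\Delta$ stays within $|\dot\Delta_s|/2$ of $\dot\Delta_s$ on $[0,\tau]$. Hence $|\dot\Delta_s|\geq|u|/2$ and $|\Delta_{s'}|\geq|s-s'||u|/4$, while $|\Delta_{s'}|\leq2|y_s-y_{s'}|$.

\smallskip
\noindent\textbf{Step 2. Integrals in the position variable.} For $a\in\R^3$, splitting the integrals at $|y-a|=(|a|+r)/2$ gives
$$\int\frac{\d y}{|y|^2(|y-a|+r)^2}\leq\frac C{|a|+r},\qquad \int_{|y-a|\leq1}\frac{\d y}{|y|^2(|y-a|+r)^3}\leq\frac{CL}{(|a|+r)^2}.$$
We also have $\int_0^\tau(s|u|+r)^{-1}\,\d s\leq CL(1+|u|^{-1})$. Combining these with \eqref{geom}, we obtain
\begin{equation}\label{k2}
\int k^2\,\d x\leq\frac C{\tau^2}\int_0^\tau\!\!\int_0^\tau\frac{\d s\,\d s'}{|s-s'||u|+r}\leq\frac{CL}\tau\big(1+|u|^{-1}\big)
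\end{equation}
and
\begin{equation}\label{nw}
\int n\,w\,\d x\leq C\int_0^\tau\Big(\frac1{s|u|+r}+\frac{sL}{(s|u|+r)^2}\Big)\,\d s\leq CL^2\big(1+|u|^{-2}\big).
\end{equation}
More simply,
$$\int(k+n)\,\d x\leq C\ell,\qquad \int w\,\d x\leq C(\tau\ell+\tau^2L)\leq C\tau\ell .$$

We integrate these bounds against $\bar f(v)$. By Hypothesis \ref{hyp}, the integral $\int(1+|v-v'|^{-2})\bar f(v)\,\d v$ is bounded uniformly in $v'$. This gives $\|k^2\|_*\leq CL/\tau$ and
$$\|U\|_*\leq C\big(r+L\tau\ell^2+L^2/N\big)\leq CM/N .$$
It also gives $\|k\|_*+\|\Psi\|_*\leq C\ell$, since $N^{1/6}\tau\leq1$. Part (b) is proved.

\smallskip
\noindent\textbf{Step 3. The smoothed kernels.} The density of $\xi=(\xi_x,\xi_v)$ is at most $C\delta^{-6}\one_{\{|\xi_x|\leq\delta\}}\one_{\{|\xi_v|\leq\delta\}}$. Averaging over $\xi_x$ gives the stated bound on $n^\delta$. With \eqref{geom}, it also gives
$$k^\delta\leq C\delta^{-2}=CN^{2/3},\qquad w^\delta\leq C\big(\tau\delta^{-2}+\tau^2L\delta^{-3}\big)\leq CLN^{1/2}.$$
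Averaging \eqref{nw} over $\xi_v$ gives $N^{-1}(nw)^\delta\leq CN^{-1}L^2\delta^{-5}=CL^2N^{2/3}$. Together these bounds prove (c). \qed

\section{Probability of irregular configurations}\label{app-LD}

We prove Lemma \ref{lem-LD}. Let $z_1,\ldots,z_N$ be independent with density $f$.

For (R1), let $N_\square$ be the number of particles in the cube $\square$, and let $\lambda_\square=\E N_\square$. Then $\lambda_\square\leq\|\rho\|_\infty$ and $\sum_\square\lambda_\square=N$. Since $L\geq\log N$, for large $N$ we have
$$\E\,e^{(N_\square-L)_+}\leq1+\sum_{j>L}\frac{(e\lambda_\square)^j}{j!}\leq1+\frac{\lambda_\square}N .$$
Multinomial counts are negatively associated \cite{JP83}: the expectation of a product of nonnegative increasing functions of distinct counts is at most the product of their expectations. Therefore $\E\exp\sum_\square(N_\square-L)_+\leq e$. Property (R1) holds when this sum is at most $\kappa$, so it fails with probability at most $e^{1-\kappa}$.

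For (R2), condition on $z_i$ and use $e^y\leq1+2y$ on $[0,1]$. By Lemma \ref{lem-kernels},
$$\P(\Psi[i]>1)\leq\exp\Big(-\frac{N(1-2\|\Psi\|_*)}{\|\Psi\|_\infty}\Big)\leq\exp\big(-cN^{1/3}/L^2\big)\leq e^{-\kappa}.$$
The last step uses $\eps<1/36$.

For (R3), condition again on $z_i$. Both $K^2[i]$ and $|K^2|[i]$ are sums of independent terms bounded by $1/(N\ell^2)$, with total variance at most $C/(N\ell)$. Their means are $\frac{N-1}NE^2(x_i)$ and at most $(|K|\ast\rho)(x_i)$, respectively. By Bernstein's inequality, a deviation of size $\ell/2$ from the mean has probability at most $C\exp(-cN\ell^3)=Ce^{-c\kappa}$.

A union bound over $i$ completes the proof. \qed

\end{document}
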